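\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pd}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\per}{\mathrm{per}}
\allowdisplaybreaks

\begin{document}

\title{\bf Uniqueness and convergence for a gradient flow of the $p$-elastic energy of closed planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okabe, Pozzi and Wheeler constructed, for a short time, weak solutions of a second order gradient flow for the $p$-elastic energy of closed inextensible planar curves. For every $p\in(1,\infty)$, every rotation index and every initial curve of finite energy, we prove that the weak solution is unique, exists for all times, and converges exponentially fast to a circle or to a figure-eight $p$-elastica, possibly multiply covered. The convergence holds in every Sobolev space $W^{k,r}$, $r<\infty$, that contains the limit. For this flow, this confirms a conjecture of Miura and Yoshizawa.
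\end{abstract}

\tableofcontents

\section{Introduction}

For $1<p<\infty$, the $p$-elastic energy of a closed planar curve $\gamma$ with curvature $\kappa$ and arc length parameter $s$ is
\[
E_p(\gamma):=\frac1p\int_\gamma|\kappa|^p\,ds .
\]
For curves of fixed length it is a functional of the tangential angle, and its $L^2$-gradient flow is a nonlocal equation of $p$-Laplace type. This second order flow is the subject of the present paper. For $p=2$ it is due to Wen \cite{Wen}; see \cite{LLS} for open curves.

\bigskip

The flow for general $p$ was introduced by Okabe, Pozzi and Wheeler \cite{OPW}. They proved short time existence of weak solutions for positive rotation index, and long time existence for $p=2$. They obtained uniqueness for $p=2$, and for $p>2$ if the initial curve is more regular and close to a circle. Long time existence for $p\ne2$ and full convergence were left open.

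Later, Novaga and Pozzi \cite{NP} treated the corresponding flow of theta-networks for all $p$. They proved long time existence and convergence along a sequence of times. For $p=2$, full convergence of closed curves of any rotation index follows from the work of Dall'Acqua, Langer and Rupp \cite{DLR}. For fourth order flows with $p\ge2$, global weak solutions are constructed in \cite{BHV,OW}. Pozzetta \cite{Poz} improves smooth subconvergence of such flows to convergence, assuming for $p>2$ that the curvature does not vanish.

The possible limits were classified by Miura and Yoshizawa \cite{MY}: a closed planar $p$-elastica is a circle or a figure-eight, possibly multiply covered. They also found the exact Sobolev regularity of the figure-eight, which is in general not smooth at its inflection points. They noted that only subconvergence was known for $p\neq2$, and conjectured \cite[Section 1]{MY} that this regularity gives the optimal topology of convergence for $p$-elastic flows.

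\bigskip

We now state the results. Let $I:=(0,L)$, $\eta\in\Z$ and $\phi(s):=2\pi\eta s/L$. Write $T(\theta):=(\cos\theta,\sin\theta)$ and $N(\theta):=(-\sin\theta,\cos\theta)$. The tangential angles of closed curves of length $L$, rotation index $\eta$ and finite energy form the set
\[
\M:=\Big\{\theta\in\phi+W^{1,p}_\per(I)\ \Big|\ \int_IT(\theta)\,ds=0\Big\},
\]
on which the energy reads $F_p(\theta):=\frac1p\int_I|\theta_s|^p\,ds$. For $\theta_0\in\M$ the problem of \cite{OPW} is
\begin{equation}\label{P}\tag{P}
\begin{cases}
\theta_t=(|\theta_s|^{p-2}\theta_s)_s-\lm(\theta)\cdot N(\theta),\\
\theta(\cdot,0)=\theta_0,
\end{cases}
\end{equation}
where
\[
\lm(\theta):=A(\theta)^{-1}\int_I|\theta_s|^p\,T(\theta)\,ds,\qquad A(\theta):=\int_IN(\theta)\otimes N(\theta)\,ds .
\]
We use the notion of solution of \cite[Definition 1.1]{OPW}, which is written there for $u=\theta-\phi$.

\begin{dfn}\label{def}
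A map $\theta$ is a weak solution of \eqref{P} on $[0,t_*)$, $t_*<\infty$, if
\begin{enumerate}
\item[\rm(i)] $\theta-\phi\in L^\infty(0,t_*;W^{1,p}_\per(I))\cap H^1(0,t_*;L^2(I))$;
\item[\rm(ii)] there is $\lm\in L^2(0,t_*;\R^2)$ such that, for all $\varphi\in L^\infty(0,t_*;W^{1,p}_\per(I))$,
\[
\int_0^{t_*}\!\!\int_I\big[(\theta_t+\lm\cdot N(\theta))\varphi+|\theta_s|^{p-2}\theta_s\varphi_s\big]\,ds\,dt=0;
\]
\item[\rm(iii)] $\theta(t)\in\M$ for all $t\in[0,t_*)$, and $\theta(0)=\theta_0$.
\end{enumerate}
It is a global weak solution if this holds for every $t_*$.
\end{dfn}

\begin{thm}\label{thm1}
Let $1<p<\infty$, $\eta\in\Z$ and $\theta_0\in\M$. Then \eqref{P} has a global weak solution $\theta$, and every weak solution is a restriction of it. We have $\theta-\phi\in C([0,\infty);W^{1,p}_\per(I))$ and
\begin{equation}\label{energy}
F_p(\theta(t))+\int_0^t\|\theta_t\|_{L^2(I)}^2\,dt'=F_p(\theta_0)\qquad\text{for all }t\ge0 .
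\end{equation}
Two solutions $\theta,\psi$ with initial energies at most $K$ satisfy
\begin{equation}\label{stab}
\|\theta(t)-\psi(t)\|_{L^2(I)}\le e^{\Lambda t}\|\theta(0)-\psi(0)\|_{L^2(I)},\qquad\Lambda=\Lambda(p,L,K).
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
For the solution of Theorem \ref{thm1} there are a stationary solution $\theta_\infty\in\M$ and constants $C,\nu>0$ such that
\[
\|\theta(t)-\theta_\infty\|_{C^1(\bar I)}\le Ce^{-\nu t}\qquad\text{for all }t\ge1 .
\]
If $\eta\ne0$, then $\theta_\infty=\phi+\frac1L\int_I(\theta_0-\phi)\,ds$, which describes an $|\eta|$-fold circle. If $\eta=0$, then $\theta_\infty$ describes an $n$-fold figure-eight $p$-elastica for some $n\ge1$.
\end{thm}

As in \cite{MY}, set
\[
m_p:=\Big\lceil\frac1{p-1}\Big\rceil,\qquad r_p:=\Big(m_p-\frac1{p-1}\Big)^{-1}\in(1,\infty].
\]
We say that $\theta(t)\to\theta_\infty$ exponentially in $X$ if $\|\theta(t)-\theta_\infty\|_X\le Ce^{-\nu t}$ for some $C,\nu>0$ and all large $t$.

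\begin{thm}\label{thm3}
Let $\theta$ and $\theta_\infty$ be as in Theorem \ref{thm2}.
\begin{enumerate}
\item[\rm(i)] If $\eta\ne0$, or if $\frac1{p-1}$ is an odd integer, then $\theta(t)\to\theta_\infty$ exponentially in $C^k_\per(I)$ for every $k$.
\item[\rm(ii)] In all cases $\theta(t)\to\theta_\infty$ exponentially in $W^{m_p+1,r}_\per(I)$ for every $r\in[1,r_p)$. If $r_p=\infty$, then $\theta(t)$ is also bounded in $W^{m_p+1,\infty}(I)$ for large $t$.
\end{enumerate}
\end{thm}

Let $\eta=0$. By \cite[Theorems 1.8 and 1.9]{MY}, we have $\theta_\infty\notin W^{m_p+1,r_p}_\per(I)$ if $\frac1{p-1}$ is not an integer, and $\theta_\infty\notin W^{m_p+2,1}_\per(I)$ if it is an even integer. So Theorem \ref{thm3} says, for all $p$ and $\eta$, that \emph{the flow converges exponentially in every space $W^{k,r}$, $r<\infty$, that contains its limit}. In particular the curves $\gamma(s,t)=\int_0^sT(\theta(s',t))\,ds'$ converge in $W^{m_p+2,r}$ for all $r<r_p$, which is the topology conjectured in \cite{MY}. When $\frac1{p-1}$ is an even integer, we obtain weak-$*$ convergence at the endpoint $r=\infty$ and do not claim convergence in norm. The conjecture also concerns fourth order flows and networks, which we do not treat.

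The existence part of Theorem \ref{thm1} adapts the scheme of \cite{NP} to closed curves. The new results are uniqueness without restrictions on $p$ or on the data, and Theorems \ref{thm2} and \ref{thm3} for $p\neq2$.

\bigskip

Section \ref{s2} collects preliminary estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5} respectively.

\subsection{Motivation}

The multiplier $\lm(\theta)$ is chosen so that $\theta_t$ is orthogonal to both components of $N(\theta)$, that is, tangent to $\M$. Thus \eqref{P} is the gradient flow of the convex functional $F_p$ on the curved set $\M$. The uniqueness proof in \cite{OPW} estimates the difference of the multipliers of two solutions, and uses uniform parabolicity to do so. This can be avoided, because the difference of two points of $\M$ is tangent to $\M$ up to a quadratic error (Lemma \ref{quad}). The same mechanism underlies the theory of evolution equations with lack of convexity \cite{DMT}.

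Convergence is usually derived from a \L ojasiewicz--Simon inequality \cite{Simon}, and it is classical that a nondegenerate manifold of critical points gives an exponential rate. At a figure-eight, however, $F_p$ is in general not analytic, and for $p\neq2$ the coefficient $|\theta_s|^{p-2}$ vanishes or blows up. We therefore treat $w=|\theta_s|^{p-2}\theta_s$ as a second unknown. At a critical point $w$ has only simple zeros, so the first order system for $(\theta,w)$ has a linearization with integrable coefficients. Its kernel is found from two explicit identities (Lemma \ref{kernel}).

For Theorem \ref{thm3} we must show that the zeros of $w(\cdot,t)$ also become simple. This requires decay of $\theta_t$ in $L^\infty$, which we obtain by comparing the flow with a single step of the minimizing movements scheme (Lemma \ref{vinfty}).

\section{Notation and preliminary estimates}\label{s2}

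The space $W^{k,r}_\per(I)$ consists of the $L$-periodic functions in $W^{k,r}_{\rm loc}(\R)$, and $H^1_\per(I)$, $C^k_\per(I)$ are defined likewise. We write $\|\cdot\|_r$ for the norm of $L^r(I)$, and $\|\cdot\|:=\|\cdot\|_2$. Integrals without limits are taken over $I$ with respect to $s$. The positive constants $c,C,\nu$ may change from line to line and may always depend on $p$, $L$, $\eta$. Put
\[
q:=\frac p{p-1},\qquad\Phi(x):=|x|^{q-2}x,\qquad w=w(\theta):=|\theta_s|^{p-2}\theta_s .
\]
Then $q-1=\frac1{p-1}$, $\kappa=\theta_s=\Phi(w)$ and $|\theta_s|^p=|w|^q$. Both $\Phi$ and $\Phi^{-1}$ are locally H\"older continuous. For real $(x,y)\ne(0,0)$ we have
\begin{align}
|\Phi(x)-\Phi(y)|&\le C(|x|+|y|)^{q-2}|x-y|,\label{el1}\\
\tfrac1p|y|^p-\tfrac1p|x|^p-|x|^{p-2}x(y-x)&\ge c(|x|+|y|)^{p-2}|x-y|^2.\label{el2}
\end{align}
Indeed, in each case the quotient of the two sides is homogeneous of degree zero and extends to a positive continuous function on $\{|x|+|y|=1\}$.

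The first lemma is a variant of \cite[Lemma 2.1]{Wen} and \cite[Lemma 2.1]{OPW} that includes $\eta=0$; see also \cite{LLS,DLR}.

\begin{lem}\label{matrix}
If $\theta\in\M$ and $F_p(\theta)\le K$, then $A(\theta)\ge c(K)\,{\rm Id}$ and $|\lm(\theta)|\le\Lambda=\Lambda(p,L,K)$.
\end{lem}
\begin{proof}
Let $e$ be a unit vector. Since $\int e\cdot T(\theta)=0$, there is $s_0$ with $e\cdot T(\theta(s_0))=0$, that is, $|e\cdot N(\theta(s_0))|=1$. As $|\theta(s)-\theta(s_0)|\le(pK)^{1/p}|s-s_0|^{1/q}$, we get $e\cdot A(\theta)e=\int(e\cdot N(\theta))^2\ge c(K)$. The bound for $\lm$ follows.
\end{proof}

\begin{lem}\label{quad}
For $\theta,\psi\in\M$ we have $\big|\int(\psi-\theta)N(\theta)\big|\le\frac12\|\psi-\theta\|^2$.
\end{lem}
\begin{proof}
Integrate $T(\psi)-T(\theta)-(\psi-\theta)N(\theta)$, which has length at most $\frac12|\psi-\theta|^2$.
\end{proof}

We define the velocity $v(\theta)$ on its domain $\D$ by
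\[
\D:=\{\theta\in\M\mid w(\theta)\in H^1_\per(I)\},\qquad v(\theta):=w(\theta)_s-\lm(\theta)\cdot N(\theta).
\]
For $\theta\in\D$ and $\mu\in\R^2$, an integration by parts gives
\begin{equation}\label{proj}
\int\big(w_s-\mu\cdot N(\theta)\big)N(\theta)=A(\theta)(\lm(\theta)-\mu).
\end{equation}
In particular $\int v(\theta)N(\theta)=0$. By Lemma \ref{matrix},
\begin{equation}\label{wH1}
\|w(\theta)\|_{H^1}\le C(K)(1+\|v(\theta)\|)\qquad\text{if }F_p(\theta)\le K .
\end{equation}
A bound for $w$ in $H^1$ gives a bound for $\theta_s=\Phi(w)$ in a H\"older space. We will use this for compactness and interpolation in $C^1$.

\begin{lem}\label{lip}
Let $\theta,\psi\in\D$, and let $F_p$ and $\|v\|$ be at most $K$ at both points. Then $|\lm(\theta)-\lm(\psi)|\le C(K)\|\theta-\psi\|$.
\end{lem}
\begin{proof}
By \eqref{wH1}, $\theta_s$ and $\psi_s$ are bounded. Hence $A(\theta)-A(\psi)$ and $\int|\psi_s|^p(T(\theta)-T(\psi))$ are bounded by $C\|\theta-\psi\|$. By Lemma \ref{matrix} it remains to estimate $\int(|\theta_s|^p-|\psi_s|^p)T(\theta)$. For a periodic Lipschitz function $\chi\ge0$, convexity and integration by parts give
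\[
-p\int(\chi w(\psi))_s(\theta-\psi)\le\int\chi\,(|\theta_s|^p-|\psi_s|^p)\le-p\int(\chi w(\theta))_s(\theta-\psi).
\]
Take $\chi=1$, $1+\cos\theta$ and $1+\sin\theta$, and use \eqref{wH1}.
\end{proof}

\section{Long time existence and uniqueness}\label{s3}

\subsection{Discretization procedure}

Following \cite{NP}, we keep the constraint in the minimization problem. For $\psi\in\M$ and $\tau>0$ consider
\begin{equation}\label{Min}\tag{M}
\min\Big\{F_p(\xi)+\frac1{2\tau}\|\xi-\psi\|^2\ \Big|\ \xi\in\M\Big\}.
\end{equation}

\begin{lem}\label{step}
Let $F_p(\psi)\le K$. Then \eqref{Min} has a minimizer $\psi^\tau\in\D$. With $V:=(\psi^\tau-\psi)/\tau$ we have $F_p(\psi^\tau)+\frac\tau2\|V\|^2\le F_p(\psi)$ and
\begin{equation}\label{EL}
V=w(\psi^\tau)_s-\mu\cdot N(\psi^\tau),\qquad\mu=\lm(\psi^\tau)-A(\psi^\tau)^{-1}\int VN(\psi^\tau).
\end{equation}
Moreover $|\mu|+\|w(\psi^\tau)\|_{H^1}\le C(K)(1+\|V\|)$.
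\end{lem}
\begin{proof}
The functional is coercive and weakly lower semicontinuous in $W^{1,p}$, and $\M$ is sequentially weakly closed. So a minimizer exists, and comparison with $\psi$ gives the energy inequality. The derivative $\varphi\mapsto\int\varphi N(\psi^\tau)$ of the constraint maps $W^{1,p}_\per(I)$ onto $\R^2$ by Lemma \ref{matrix}. The multiplier rule yields $\mu$ with
\[
\int\big[w(\psi^\tau)\varphi_s+(V+\mu\cdot N(\psi^\tau))\varphi\big]=0\qquad\text{for all }\varphi\in W^{1,p}_\per(I).
\]
Hence $\psi^\tau\in\D$ and the first equation in \eqref{EL} holds. The rest follows from \eqref{proj} and Lemma \ref{matrix}.
\end{proof}

\subsection{Convergence procedure}

\begin{lem}\label{exist}
For every $\theta_0\in\M$ and $t_*<\infty$ there is a weak solution on $[0,t_*)$.
\end{lem}
\begin{proof}
Let $\tau=t_*/n$ and iterate Lemma \ref{step} $n$ times, starting from $\theta_0$. Let $\theta^n$ be the piecewise linear interpolation of the minimizers. Let $\bar\theta^n$ and $\bar\mu^n$ be the piecewise constant interpolations of the minimizers and multipliers, and put $\bar w^n=w(\bar\theta^n)$. Then
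\[
\theta^n_t=\bar w^n_s-\bar\mu^n\cdot N(\bar\theta^n),\qquad F_p(\bar\theta^n)\le F_p(\theta_0),\qquad\int_0^{t_*}\|\theta^n_t\|^2dt\le2F_p(\theta_0).
\]
Thus $\theta^n-\phi$ is bounded in the space of Definition \ref{def}(i), which embeds compactly into $C(\bar I\times[0,t_*])$. Along a subsequence, $\theta^n$ and $\bar\theta^n$ converge uniformly to a map $\theta$ satisfying (i) and (iii). Let $Q=I\times(0,t_*)$. By Lemma \ref{step} we may assume that $\bar\theta^n_s\rightharpoonup\theta_s$ in $L^p(Q)$, that $\bar\mu^n\rightharpoonup\lm$ in $L^2(0,t_*)$, and that $\bar w^n\rightharpoonup\bar w$ in $L^2(0,t_*;H^1_\per(I))$ and in $L^q(Q)$. Then $\theta_t=\bar w_s-\lm\cdot N(\theta)$.

We identify $\bar w$ by Minty's argument. We have
\[
\iint_Q\bar w^n\bar\theta^n_s=\iint_Q\bar w^n\theta_s-\iint_Q\bar w^n_s(\bar\theta^n-\theta)\to\iint_Q\bar w\,\theta_s .
\]
Monotonicity of $\Phi^{-1}$ therefore gives $\iint_Q(\bar w-\Phi^{-1}(\xi))(\theta_s-\xi)\ge0$ for all $\xi\in L^p(Q)$. Taking $\xi=\theta_s\pm\ve\zeta$ with $\zeta\in L^p(Q)$ and letting $\ve\downarrow0$, we get $\bar w=w(\theta)$.
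\end{proof}

\subsection{Uniqueness and regularity of weak solutions}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\theta$ be any weak solution on $[0,t_*)$. By Definition \ref{def}(ii), $w\in L^2(0,t_*;H^1_\per(I))$ and $\theta_t=w_s-\lm\cdot N(\theta)$. Differentiating the constraint gives $\int\theta_tN(\theta)=0$. By \eqref{proj}, for almost every $t$,
\begin{equation}\label{strong}
\theta(t)\in\D,\qquad\lm(t)=\lm(\theta(t)),\qquad\theta_t(t)=v(\theta(t)).
\end{equation}

We use the following chain rule \cite[Lemme 3.3]{Brezis}. Let $\mathcal F$ be proper, convex and lower semicontinuous on a Hilbert space $H$. Let $u\in H^1(0,t_*;H)$ and $\xi\in L^2(0,t_*;H)$ satisfy $\xi(t)\in\pd\mathcal F(u(t))$ almost everywhere. Then $\mathcal F\circ u$ is absolutely continuous on $[0,t_*]$, with derivative $(\xi,u')$. We apply this with $H=L^2(I)$, $\xi=-w_s$, and $\mathcal F=F_p$ extended by $+\infty$ outside $\phi+W^{1,p}_\per(I)$. Since $\int w_s\theta_t=\|\theta_t\|^2$, we obtain \eqref{energy}. The map $t\mapsto\theta_s(t)$ is weakly continuous in $L^p(I)$ and has continuous norm, so it is continuous.

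Now let $\theta,\psi$ be weak solutions with initial energies at most $K$. By \eqref{energy} and Lemma \ref{matrix}, both multipliers are bounded by $\Lambda$. Monotonicity of $\Phi^{-1}$ and Lemma \ref{quad} give
\begin{align*}
\frac12\frac d{dt}\|\theta-\psi\|^2&\le\lm(\theta)\cdot\int(\psi-\theta)N(\theta)+\lm(\psi)\cdot\int(\theta-\psi)N(\psi)\\
&\le\Lambda\|\theta-\psi\|^2 .
\end{align*}
This proves \eqref{stab} and uniqueness. The solutions of Lemma \ref{exist} therefore fit together to a global one.
\end{proof}

For the global solution we write $w(t)$, $\lm(t)$, $v(t)$ for $w(\theta(t))$, $\lm(\theta(t))$, $v(\theta(t))$. Let $\mathcal T$ be the set of times at which $\theta$ is differentiable in $L^2(I)$ and \eqref{strong} holds. It has full measure.

\begin{lem}\label{smooth}
We have $\theta(t)\in\D$ for every $t>0$, and $v$ is weakly continuous from $(0,\infty)$ to $L^2(I)$. Moreover
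\begin{align}
\|v(t)\|&\le e^{\Lambda(t-t')}\|v(t')\|&&\text{for }t'\in\mathcal T,\ t>t',\label{mono}\\
\|v(t)\|^2&\le e^{2\Lambda}\big(F_p(\theta(t-1))-F_p(\theta(t))\big)&&\text{for }t\ge1 .\label{vF}
\end{align}
On $[1,\infty)$ the map $\lm$ is Lipschitz, and $|\lm'(t)|\le C\|v(t)\|$ almost everywhere.
\end{lem}
\begin{proof}
Apply \eqref{stab} to $\theta(t'+\cdot)$ and $\theta(t'+h+\cdot)$, divide by $h$ and let $h\downarrow0$. This gives \eqref{mono} for $t\in\mathcal T$. For general $t$ take $t_n\in\mathcal T$ with $t_n\to t$. By continuity in $W^{1,p}$, we have $w(t_n)\to w(t)$ in $L^q$ and $\lm(t_n)\to\lm(t)$. By \eqref{wH1}, $w(t_n)$ is bounded in $H^1$. Hence $\theta(t)\in\D$ and $v(t_n)\rightharpoonup v(t)$, which proves \eqref{mono}. The same argument now applies to any sequence $t_n\to t$ and gives weak continuity. Squaring \eqref{mono}, integrating over $t'\in(t-1,t)$ and using \eqref{energy} gives \eqref{vF}. The last claim follows from \eqref{vF} and Lemma \ref{lip}.
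\end{proof}

\section{Convergence to an equilibrium}\label{s4}

\subsection{Critical points and their nondegeneracy}

A critical point is a map $\theta\in\D$ with $v(\theta)=0$. The symmetries $\theta\mapsto\theta(\cdot+a)+c$ preserve $\D$, $F_p$ and $\|v\|$, and they rotate $\lm$ by the angle $c$. The next lemma is the classification of closed planar $p$-elasticae from \cite{MY}. We include a short proof of the form that we need.

\begin{lem}\label{crit}
If $\eta\ne0$, the critical points are the maps $\phi+c$, $c\in\R$, and they have $\lm=0$. If $\eta=0$ and $\theta$ is critical, then after adding a constant to $\theta$ we have $\lm=(\ell,0)$ with $\ell>0$, and
\begin{equation}\label{pend}
w_s=-\ell\sin\theta,\qquad\tfrac1q|w|^q=\ell(\cos\theta-\cos\alpha),\qquad|\theta|\le\alpha,
\end{equation}
where $\alpha=\alpha(p)\in(\frac\pi2,\pi)$. In this case $w\in C^1$ has $2n\ge2$ zeros in $[0,L)$, all simple. The number $n$ determines $\theta$ up to symmetries, and $F_p(\theta)=c(p,L)\,n^p$.
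\end{lem}
The curves of the second kind are the $n$-fold figure-eight $p$-elasticae.
\begin{proof}
If $\lm=0$, then $w$ is constant and $\theta=\phi+c$. This map lies in $\M$ exactly when $\eta\ne0$, and then it is critical with $\lm=0$.

If $\lm\ne0$, we may assume $\lm=(\ell,0)$ with $\ell>0$. Then $w_s=-\ell\sin\theta$, and $h:=\frac1q|w|^q-\ell\cos\theta$ is constant. Integration over $I$ shows $h>0$.

Suppose $h\ge\ell$. Then $\cos\theta=-1$ on $\{w=0\}$. On each component of $\{w\ne0\}$ in $\R/L\Z$, the map $\theta$ is strictly monotone and changes by a nonzero multiple of $2\pi$. The integral of $\cos\theta$ over the component is thus a positive multiple of $\int_0^{2\pi}\cos x\,(h+\ell\cos x)^{-1/p}dx$. This is negative, as one sees by pairing $x$ with $x+\pi$. So $\int\cos\theta<0$, a contradiction.

Hence $h=-\ell\cos\alpha$ with $\alpha\in(\frac\pi2,\pi)$. After subtracting a multiple of $2\pi$ we obtain \eqref{pend}, and in particular $\eta=0$. As $\theta$ is periodic, $w$ has zeros. At each of them $|w_s|=\ell\sin\alpha>0$, and between consecutive zeros $\theta$ runs monotonically through $[-\alpha,\alpha]$. If there are $2n$ zeros, then
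\[
0=\int_0^\alpha\frac{\cos x\,dx}{(\cos x-\cos\alpha)^{1/p}},\qquad L=\frac{4n}{(q\ell)^{1/p}}\int_0^\alpha\frac{dx}{(\cos x-\cos\alpha)^{1/p}} .
\]
With $k=\sin\frac\alpha2$ and $\sin\frac x2=ky$, the first equation becomes
\[
\int_0^1\Big(2\sqrt{1-k^2y^2}-\frac1{\sqrt{1-k^2y^2}}\Big)\frac{dy}{(1-y^2)^{1/p}}=0 .
\]
The integrand is strictly decreasing in $k$, so $\alpha$ depends only on $p$. The second equation shows that $\ell$ is proportional to $n^p$. Now \eqref{pend} determines $\theta$ between consecutive zeros by separation of variables, and $pF_p(\theta)=-qL\ell\cos\alpha$.
\end{proof}

At a critical point, $b:=\Phi'(w)=(q-1)|w|^{q-2}$ is integrable, because $q>1$ and the zeros of $w$ are simple. We now show that the linearized problem has no solutions except those generated by the symmetries.

\begin{lem}\label{kernel}
Let $\theta$ be a critical point. Let $\vt,\omega\in W^{1,1}_\per(I)$ and $\mu\in\R^2$ satisfy
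\begin{equation}\label{lin}
\vt_s=b\,\omega,\qquad\omega_s=\mu\cdot N(\theta)-(\lm(\theta)\cdot T(\theta))\,\vt,\qquad\int\vt N(\theta)=0 .
\end{equation}
Assume that $\vt(s_0)=0$ for some $s_0$. If $\eta=0$, assume also that $w(s_0)=\omega(s_0)=0$. Then $\vt=\omega=0$ and $\mu=0$.
\end{lem}
\begin{proof}
Let $\eta\ne0$. Then $\lm=0$, $b$ is a positive constant and $\vt_{ss}=b\,\mu\cdot N$. Hence
\[
b\int(\mu\cdot N)^2=\int\vt\,(\mu\cdot N)_{ss}=-\phi_s^2\,\mu\cdot\int\vt N=0 .
\]
So $\mu=0$ and $\vt$ is constant, which gives the claim.

Let $\eta=0$, and normalize $\theta$ as in \eqref{pend}. The function $\xi:=\vt-\mu_2/\ell$ satisfies
\[
\xi_s=b\,\omega,\qquad\omega_s=-\mu_1\sin\theta-\ell\xi\cos\theta,\qquad\int\xi\sin\theta=0 .
\]
The curvature $\kappa=\Phi(w)$ is absolutely continuous, with $\kappa_s=-\ell b\sin\theta$. It follows by differentiation that
\[
H:=\kappa\omega+\ell\xi\sin\theta-\mu_1\cos\theta
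\]
is constant. Since $bw=(q-1)\kappa$, we have
\[
(q-1)\int\kappa\omega=\int w\xi_s=\ell\int\xi\sin\theta=0 .
\]
Thus $\int H=0$, and so $H=0$.

Because $|\theta|\le\alpha<\pi$, the function $\tan\frac\theta2=\frac{\sin\theta}{1+\cos\theta}$ is periodic and of class $C^1$. Using $H=0$ we compute
\begin{align*}
\Big(\omega\tan\frac\theta2\Big)_s&=\frac{\kappa\omega}{1+\cos\theta}-\mu_1(1-\cos\theta)-\ell\xi\cos\theta\tan\frac\theta2\\
&=-\ell\xi\sin\theta+\mu_1\cos\theta-\frac{\mu_1}{1+\cos\theta}.
\end{align*}
Integration over $I$ gives $\mu_1\int(1+\cos\theta)^{-1}=0$, so $\mu_1=0$. Now $H(s_0)=0$ yields $\xi(s_0)=0$, so $\mu_2=0$. Hence $(\vt,\omega)$ solves a homogeneous linear system with integrable coefficients and vanishes at $s_0$. By Gronwall's inequality it vanishes identically.
\end{proof}

\subsection{A gradient inequality}

For $\theta,\psi\in\D$ let
\[
d(\theta,\psi):=\|\theta-\psi\|_\infty+\|w(\theta)-w(\psi)\|_\infty+|\lm(\theta)-\lm(\psi)| .
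\]

\begin{thm}\label{LS}
For every $K$ there are $\ve,C>0$ with the following property. If $\theta\in\D$, $F_p(\theta)\le K$ and $\|v(\theta)\|\le\ve$, then there is a critical point $\theta_*$ with
\[
d(\theta,\theta_*)\le C\|v(\theta)\|,\qquad|F_p(\theta)-F_p(\theta_*)|\le C\|v(\theta)\|^2 .
\]
\end{thm}
\begin{proof}
Suppose the first estimate fails. Then there are $\theta_n\in\D$ with $F_p(\theta_n)\le K$ such that $v_n:=v(\theta_n)\to0$ in $L^2$, and $d(\theta_n,\theta_*)>n\|v_n\|$ for every critical point $\theta_*$. These properties are invariant under the symmetries, so we may assume $\theta_n(0)=0$. Write $w_n,\lm_n$ for $w(\theta_n),\lm(\theta_n)$. By \eqref{wH1}, a subsequence converges in $C^1$ to some $\theta_*\in\D$, with $w_n\to w_*$ uniformly and weakly in $H^1$, and $\lm_n\to\lm_*$. The limit $\theta_*$ is critical.

Fix a point $s_0$, which for $\eta=0$ we take to be a zero of $w_*$. In that case $w_*$ changes sign at $s_0$, so $w_n$ has zeros that tend to $s_0$. After replacing $\theta_n$ by $\theta_n(\cdot+a_n)+c_n$ with suitable $a_n,c_n\to0$, we therefore have $\theta_n(s_0)=\theta_*(s_0)$, and $w_n(s_0)=0$ if $\eta=0$. The numbers $d_n:=d(\theta_n,\theta_*)$ are positive and tend to zero. Set
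\[
(\vt_n,\omega_n,\mu_n):=d_n^{-1}(\theta_n-\theta_*,\ w_n-w_*,\ \lm_n-\lm_*),
\]
so that $\|\vt_n\|_\infty+\|\omega_n\|_\infty+|\mu_n|=1$. We have
\begin{align*}
\pd_s\vt_n&=d_n^{-1}\big(\Phi(w_*+d_n\omega_n)-\Phi(w_*)\big),\\
\pd_s\omega_n&=d_n^{-1}v_n+\mu_n\cdot N(\theta_n)+d_n^{-1}\lm_*\cdot\big(N(\theta_*+d_n\vt_n)-N(\theta_*)\big),
\end{align*}
and $\|v_n\|/d_n\to0$. By the second equation $\omega_n$ is bounded in $H^1$. So we may assume that $\omega_n\to\omega$ uniformly and $\mu_n\to\mu$. By the first equation, $\pd_s\vt_n\to\Phi'(w_*)\omega$ wherever $w_*\ne0$. By \eqref{el1},
\[
|\pd_s\vt_n|\le C(1+|w_*|^{q-2})\in L^1(I).
\]
Dominated convergence and $\vt_n(s_0)=0$ show that $\vt_n$ converges in $W^{1,1}$, hence uniformly, to some $\vt$. Lemma \ref{quad} gives $|\int\vt_nN(\theta_*)|\le Ld_n/2$. Thus $(\vt,\omega,\mu)$ is a nonzero solution of \eqref{lin} at $\theta_*$ that satisfies the conditions at $s_0$. This contradicts Lemma \ref{kernel}.

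For the second estimate, convexity and integration by parts give
\[
-\int(\lm_*\cdot N(\theta_*))(\theta-\theta_*)\le F_p(\theta)-F_p(\theta_*)\le-\int\big(v(\theta)+\lm(\theta)\cdot N(\theta)\big)(\theta-\theta_*).
\]
By Lemma \ref{quad} and the first estimate, both outer terms are at most $C\|v(\theta)\|^2$ in absolute value.
\end{proof}

From now on constants may also depend on the solution $\theta$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The energy decreases to a limit $F_\infty$, and $\|v(t)\|\to0$ by \eqref{vF}. For large $t$, Theorem \ref{LS} provides a critical value $F_*(t)$ with $|F_p(\theta(t))-F_*(t)|\le C\|v(t)\|^2$. So $F_*(t)\to F_\infty$. By Lemma \ref{crit} a bounded set contains only finitely many critical values. Hence $F_*(t)=F_\infty$ for large $t$, and for almost all such $t$
\[
F_p(\theta(t))-F_\infty\le C\|v(t)\|^2=-C\frac d{dt}F_p(\theta(t)).
\]
The energy therefore converges exponentially, and Lemma \ref{smooth} gives
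\begin{equation}\label{vdecay}
\|v(t)\|\le Ce^{-\nu t}\ \text{ for all }t\ge1,\qquad|\lm'(t)|\le Ce^{-\nu t}\ \text{ for a.e. }t\ge1 .
\end{equation}
Thus $\theta(t)$ converges exponentially in $L^2$ to some $\theta_\infty$. By \eqref{wH1}, $\theta(t)$ is bounded in some $C^{1,\beta}$ for $t\ge1$, and $\theta_\infty\in\D$. With $w_\infty=w(\theta_\infty)$ and $\lm_\infty=\lm(\theta_\infty)$, interpolation yields
\begin{equation}\label{C1}
\|\theta(t)-\theta_\infty\|_{C^1}+\|w(t)-w_\infty\|_\infty+|\lm(t)-\lm_\infty|\le Ce^{-\nu t}\qquad\text{for }t\ge1 .
\end{equation}
Letting $t\to\infty$ in $w_s=v+\lm\cdot N(\theta)$, we see that $\theta_\infty$ is critical. Finally $\int\theta_t=-\lm\cdot\int N(\theta)=0$, so $\int\theta_\infty=\int\theta_0$. Lemma \ref{crit} now identifies the limit.
\end{proof}

\section{The optimal topology of convergence}\label{s5}

In this section $\theta$ and $\theta_\infty$ are as in Theorem \ref{thm2}. We put $f:=-\lm\cdot N(\theta)$. This function is continuous in $(s,t)$, and $\theta_t=w_s+f$.

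\subsection{Control of the velocity}

\begin{lem}\label{trans}
There is $\delta_0>0$ with the following property. Let $J$ be an interval of length at most $L$, and let $\|z-w_\infty\|_{W^{1,\infty}(J)}\le\delta_0$. Then $z$ has finitely many zeros in $J$, and $\int_J|z|^{-\beta}ds\le C(\beta)$ for $0\le\beta<1$.
\end{lem}
\begin{proof}
By Lemma \ref{crit}, $w_\infty$ and $\pd_sw_\infty$ are continuous and have no common zero. For small $\delta_0$, we can therefore split $J$ into a bounded number of intervals on each of which $|w_\infty|\ge2\delta_0$ or $|\pd_sw_\infty|\ge2\delta_0$. On each of these, either $|z|\ge\delta_0$, or $z$ is monotone with $|z_s|\ge\delta_0$.
\end{proof}

\begin{lem}\label{vinfty}
For all large $t$ we have $\|v(t)\|_\infty+\|w(t)-w_\infty\|_{W^{1,\infty}}\le Ce^{-\nu t}$.
\end{lem}
\begin{proof}
By \eqref{C1} it suffices to estimate $v$.

\emph{Step 1: choice of a good time.} By \eqref{mono} there is a function $g$ on $(0,\infty)$ such that $g=\|v\|^2$ on $\mathcal T$ and $e^{-2\Lambda t}g(t)$ is nonincreasing. It is differentiable almost everywhere, and by \eqref{vdecay}
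\[
\int_{t-1}^t(g+|g'|)\,dt'\le Cg(t-1)\le Ce^{-2\nu t}.
\]
Fix a large $t$. We can choose $t_0\in\mathcal T\cap(t-1,t)$ at which $g$ is differentiable and $g(t_0)+|g'(t_0)|\le Ce^{-2\nu t}$.

\emph{Step 2: one step of the scheme.} Let $\psi=\theta(t_0)$, and let $\psi^\tau,V,\mu$ be as in Lemma \ref{step}. We use $\theta(t_0+\tau)$ as a competitor in \eqref{Min}. Since $\|\theta(t_0+\tau)-\psi\|^2\le\tau\int_{t_0}^{t_0+\tau}g\,dt'$, the identity \eqref{energy} gives
\[
F_p(\psi^\tau)+\frac\tau2\|V\|^2\le F_p(\psi)-\frac12\int_{t_0}^{t_0+\tau}g\,dt' .
\]
Put $B:=F_p(\psi^\tau)-F_p(\psi)-\int w(\psi)(\psi^\tau-\psi)_s\ge0$. By Lemma \ref{quad},
\[
-\int w(\psi)(\psi^\tau-\psi)_s=\tau\int\big(v(t_0)+\lm(\psi)\cdot N(\psi)\big)V\le\tau\int v(t_0)V+\frac\Lambda2\tau^2\|V\|^2 .
\]
Adding the two inequalities, we find
\[
B+\frac\tau2\|V-v(t_0)\|^2\le\frac12\int_{t_0}^{t_0+\tau}(g(t_0)-g(t'))\,dt'+\frac\Lambda2\tau^2\|V\|^2 .
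\]
The first term on the right is $-\frac14g'(t_0)\tau^2+o(\tau^2)$. Hence, as $\tau\downarrow0$, we have $V\to v(t_0)$ in $L^2$ and $\limsup\tau^{-2}B\le Ce^{-2\nu t}$. By \eqref{el2}, for all small $\tau$,
\begin{equation}\label{weight}
\|V\|^2+\int(|\psi_s|+|\psi^\tau_s|)^{p-2}V_s^2\le\delta^2,\qquad\delta:=Ce^{-\nu t},
\end{equation}
where the integrand is zero if $\psi_s=\psi^\tau_s=0$. By Lemma \ref{step}, $w^\tau:=w(\psi^\tau)$ is bounded in $H^1$. Thus $\psi^\tau\to\psi$ in $C^1$. As $\int v(t_0)N(\psi)=0$, \eqref{EL} shows that $\mu\to\lm(t_0)$. Note also that $V\in C^1$.

\emph{Step 3: $\|v(t_0)\|_\infty\le C\delta$.} It suffices to show $\|V\|_\infty\le C\delta$ for small $\tau$. If $p\le2$, the weight in \eqref{weight} is bounded below and this is immediate.

If $p>2$, the weight is at least $|w^\tau|^{2-q}$, and $0<2-q<1$. We have
\[
\pd_s(w^\tau-w_\infty)=V+\mu\cdot N(\psi^\tau)-\lm_\infty\cdot N(\theta_\infty).
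\]
By \eqref{C1}, if $t$ is large and $\tau$ is small, then $\|w^\tau-w_\infty\|_{W^{1,\infty}(J)}\le\delta_0$ on every interval $J$ on which $|V|\le\delta_0/2$. Choose $s_0$ with $|V(s_0)|\le\delta/\sqrt L$. Let $J=[s_0,s_1]\subset[s_0,s_0+L]$ be the largest interval of this form on which $|V|\le\delta_0/2$. By \eqref{weight} and Lemma \ref{trans},
\[
\max_J|V|\le\frac\delta{\sqrt L}+\delta\Big(\int_J|w^\tau|^{q-2}ds\Big)^{1/2}\le C\delta .
\]
For large $t$ this is less than $\delta_0/2$. Hence $s_1=s_0+L$, which proves the claim.

\emph{Step 4: propagation.} Let $u_1,u_2$ have the regularity of Definition \ref{def}(i), and let $\pd_tu_i=w(u_i)_s+f_i$ with $f_i$ continuous. Then for $t'\ge t_0$
\begin{equation}\label{comp}
\|(u_1-u_2)(t')\|_\infty\le M(t'):=\|(u_1-u_2)(t_0)\|_\infty+\int_{t_0}^{t'}\|f_1-f_2\|_\infty\,dt'',
\end{equation}
as one sees by testing with $(\pm(u_1-u_2)-M)^+$. First compare $\theta$ with the stationary map $\theta(t_0)$, whose forcing term is $f(t_0)-v(t_0)$. This gives
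\[
\|\theta(t_0+h)-\theta(t_0)\|_\infty\le h\|v(t_0)\|_\infty+o(h).
\]
Next compare $\theta(\cdot+h)$ with $\theta$. By \eqref{vdecay},
\[
\|f(t'+h)-f(t')\|_\infty\le Che^{-\nu t}+\Lambda\|\theta(t'+h)-\theta(t')\|_\infty .
\]
By \eqref{comp} and Gronwall's inequality, $\|\theta(t'+h)-\theta(t')\|_\infty\le Che^{-\nu t}+o(h)$ for $t'\in[t_0,t_0+1]$. So $\|v(t')\|_\infty\le Ce^{-\nu t}$ for all $t'\in\mathcal T$ in this interval. By weak continuity the bound holds at $t'=t$.
\end{proof}

\subsection{Control of the derivatives of the curvature}

The next proof uses cylinders adapted to the size of the gradient, as in the method of intrinsic scaling \cite{DiB}.

\begin{lem}\label{scaled}
For all large $t$, the curvature $\kappa(\cdot,t)$ is smooth where $w(\cdot,t)\ne0$, and there
\[
|\pd_s^j\kappa|\le C_j|w|^{q-1-j}\qquad\text{for all }j\ge0 .
\]
The same holds for the stationary solution $\theta_\infty$.
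\end{lem}
\begin{proof}
Let $t_0$ be large and $\rho:=|w(s_0,t_0)|>0$. Note that $\rho\le C$. For $y\in\R$ and $|\sigma|\le1$ set
\begin{align*}
\Theta(y,\sigma)&:=\rho^{-q}\big(\theta(s_0+\rho y,t_0+\rho^q\sigma)-\theta(s_0,t_0)\big),\\
\Omega(y,\sigma)&:=\rho^{-1}w(s_0+\rho y,t_0+\rho^q\sigma).
\end{align*}
Then $\Theta_y=\Phi(\Omega)$, $\Theta(0,0)=0$ and $|\Omega(0,0)|=1$. Lemma \ref{vinfty} gives $|\Theta_\sigma|+|\Omega_y|\le C$. All constants here are independent of $(s_0,t_0)$.

Given $y$ and $\sigma\ne\sigma'$, apply the mean value theorem to $\Theta(\cdot,\sigma)-\Theta(\cdot,\sigma')$ on $[y,y+|\sigma-\sigma'|^{1/2}]$. We obtain a point $y'$ of this interval with
\[
|\Phi(\Omega(y',\sigma))-\Phi(\Omega(y',\sigma'))|\le C|\sigma-\sigma'|^{1/2}.
\]
Taking $\sigma'=0$ shows that $\Omega$ is bounded on $[-1,1]^2$. As $\Phi^{-1}$ is locally H\"older continuous, $\Omega$ is then bounded in a H\"older space on this square. Hence $\frac12\le|\Omega|\le2$ on a square $[-c,c]^2$. There $\Theta_\sigma$ and $\Theta_{yy}$ are bounded, and
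\[
\Theta_\sigma=(p-1)|\Theta_y|^{p-2}\Theta_{yy}-\lm(t_0+\rho^q\sigma)\cdot N\big(\theta(s_0,t_0)+\rho^q\Theta\big).
\]
This equation is uniformly parabolic. Since $\lm$ is Lipschitz, its coefficient and its free term are bounded in a parabolic H\"older space $C^{\beta,\beta/2}$. The interior Schauder theory \cite[Chapter III, \S12 and Chapter IV, \S10]{LSU} bounds a strong solution of such an equation in $C^{2+\beta,1+\beta/2}$ on any smaller square, in terms of these data and its supremum. Applying this successively to difference quotients in $y$ of $\Theta,\Theta_y,\dots$, we get $|\pd_y^{j+1}\Theta(0,0)|\le C_j$. Finally, $\pd_s^j\kappa(s_0,t_0)=\rho^{q-1-j}\pd_y^{j+1}\Theta(0,0)$.
\end{proof}

\subsection{The case of even $q$: smoothness at the inflection points}

In this subsection $\frac1{p-1}=q-1$ is an odd integer. Then $\Phi(x)=x^{q-1}$ is a polynomial. Since $q=2$ or $q\ge4$, we have
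\begin{equation}\label{phi2}
|\Phi''|\le C\sqrt{\Phi'}\qquad\text{on bounded sets.}
\end{equation}
We write $u\in\mathcal H^k(X)$ if the norm of $u$ in $H^k(t,t+1;X)$ is bounded uniformly for all large $t$. The next proof uses regularization and energy estimates, in the spirit of \cite{KN}.

\begin{lem}\label{time}
Let $k\ge1$ and $f\in\mathcal H^k(L^2)$. Then $w\in\mathcal H^k(H^1)$.
\end{lem}
\begin{proof}
Fix a large $t_0$ and work on $[t_0,t_0+3]$. We take $\ve>0$ small depending on $t_0$ and $k$; all bounds are independent of $\ve$ and $t_0$. Let $f^\ve$ be the mollification of $f$ in $(s,t)$ at scale $\ve$. It is bounded in $H^k_tL^2_s$, and satisfies $|f^\ve_s|\le C$ and $\|f^\ve_t\|\le Ce^{-\nu t_0}$. Let $z$ be the smooth periodic solution of
\[
\pd_t(\Phi(z)+\ve z)=z_{ss}+f^\ve_s
\]
whose value at $t_0$ is the mollification of $w(t_0)$. The maximum principle gives $|z|\le C$. On this range the equation for $\Phi(z)+\ve z$ is in divergence form and uniformly parabolic for fixed $\ve$. So the solution exists on the whole interval \cite[Chapter V]{LSU}.

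Put $b:=\Phi'(z)+\ve$ and $U:=z_s+f^\ve$, so that $bz_t=U_s$. Let $z_j,U_j,f_j$ be the $j$-th time derivatives of $z,U,f^\ve$, and let $e_j:=\int bz_j^2$. Differentiation gives
\begin{equation}\label{levelj}
bz_{j+1}+R_j=\pd_sU_j ,
\end{equation}
where $R_0=0$, $R_1=b_tz_1$, and $R_j=(j+1)b_tz_j+S_j$ for $j\ge2$. Here $S_j$ is a linear combination of terms
\[
\Phi^{(l)}(z)z_{i_1}\cdots z_{i_l},\qquad 1\le i_1,\dots,i_l\le j-1,\quad i_1+\dots+i_l=j+1 .
\]
We set $S_1:=0$. Testing \eqref{levelj} with $z_{j+1}$ gives
\begin{gather}
\frac12\frac d{dt}\|U_j\|^2+e_{j+1}=\int(U_jf_{j+1}-R_jz_{j+1}),\label{A}\\
e_{j+1}\le C(\|R_j\|_1+\|U_j\|)\|z_{j+1}\|_{H^1},\label{B}
\end{gather}
and testing with $z_j$ gives
\begin{equation}\label{C}
\frac12e_j'+\|\pd_sz_j\|^2=\int\Big(\frac12b_tz_j-R_j\Big)z_j-\int f_j\,\pd_sz_j .
\end{equation}

\emph{Step 1: $z\to w$ uniformly as $\ve\to0$.} We have $U(t_0)\to v(t_0)$ in $L^2$. So \eqref{A} with $j=0$ gives
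\begin{equation}\label{e1int}
\sup_{[t_0,t_0+3]}\|U\|^2+\int_{t_0}^{t_0+3}e_1\,dt\le Ce^{-2\nu t_0}.
\end{equation}
Thus $z$ is bounded in $L^\infty_tH^1_s$, and $\Phi(z)+\ve z$ is bounded in $L^\infty_tH^1_s\cap H^1_tL^2_s$. Hence the family $z$ is precompact in $C^0$ as $\ve\to0$. Any limit $\bar w$ solves $\Phi(\bar w)_t=\bar w_{ss}+f_s$ with $\bar w(t_0)=w(t_0)$, and so does $w$. The function $Y:=\int_{t_0}^t(\bar w-w)\,dt'$ then satisfies $Y_{ss}=\Phi(\bar w)-\Phi(w)$, and
\[
\frac12\frac d{dt}\|Y_s\|^2=-\int(\Phi(\bar w)-\Phi(w))(\bar w-w)\le0 .
\]
Therefore $Y_s=0$ and $\bar w=w$.

\emph{Step 2: a Poincar\'e inequality.} Fix $\sigma\in(0,L)$. By Lemmas \ref{trans} and \ref{vinfty}, $\int|w|^{-1/2}\le C$. By Step 1, for small $\ve$, every interval of length $\sigma/2$ therefore contains a set of measure $\sigma/4$ on which $b\ge c(\sigma)$. For $\omega\in H^1_\per(I)$ and $s,s'$ in such an interval we have $\omega(s)^2\le2\omega(s')^2+\sigma\|\omega_s\|^2$. Averaging in $s'$ over this set gives
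\begin{equation}\label{poinc}
\|\omega\|_\infty^2\le\sigma\|\omega_s\|^2+C(\sigma)\int b\,\omega^2 .
\end{equation}
By \eqref{phi2}, $|b_t|\le C\sqrt b\,|z_1|$, so $\|b_t\|_1\le Ce_1^{1/2}$. Combining \eqref{C} with \eqref{poinc} for a small $\sigma$, we obtain, for $1\le j\le k$,
\begin{equation}\label{Dj}
e_j'+\|z_j\|_{H^1}^2\le C\big(e_j+\|S_j\|_1^2+\|f_j\|^2\big)\qquad\text{whenever }e_1\le1 .
\end{equation}

\emph{Step 3: the first derivative.} By \eqref{e1int}, $e_1\le Ce^{-2\nu t_0}$ at some time in $[t_0,t_0+1]$. If $t_0$ is large, \eqref{Dj} and Gronwall's inequality show that $e_1$ stays below $1$ from then on. Hence on $[t_0+1,t_0+3]$ the following statement holds for $j=1$:
\begin{equation}\label{ind}
e_j,\ z_j,\ R_j\ \text{ are bounded in }\ L^\infty_t,\ L^2_tH^1_s,\ L^2_tL^1_s\ \text{ respectively.}
\end{equation}

Now let $k\ge2$ and $y:=1+\|U_1\|^2$. By \eqref{poinc}, $\|z_1\|_\infty^2\le Cy$. As $|R_1|\le C\sqrt b\,z_1^2$, the identity \eqref{A} with $j=1$ gives $y'\le C(y+\|f_2\|)\,y$. Both $y$ and $\|f_2\|$ are bounded in $L^1_t$. We apply Gronwall's inequality from a time in $[t_0+1,t_0+1+\frac1k]$ at which $y\le C$. It follows that $|z_1|\le C$ on $[t_0+1+\frac1k,t_0+3]$.

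\emph{Step 4: higher derivatives.} Let $2\le j\le k$ and $t_j:=t_0+1+\frac jk$. Assume that \eqref{ind} holds on $[t_{j-1},t_0+3]$ for all indices below $j$. Then $z_i$ is uniformly bounded for $i\le\max\{1,j-2\}$, and $z_{j-1}$ is bounded in $L^2_tL^\infty_s$. For $j\ge3$, each term of $S_j$ contains $z_{j-1}$ at most once, except for $\Phi''(z)z_2^2$ in $S_3$. By \eqref{phi2}, the $L^1$-norm of this term is at most $Ce_2^{1/2}\|z_2\|$. So in all cases $S_j$ is bounded in $L^2_tL^1_s$.

Let $\zeta(t)$ increase linearly from $0$ to $1$ on $[t_{j-1},t_j]$ and equal $1$ afterwards. By \eqref{Dj} and \eqref{B},
\begin{align*}
(\zeta^2e_j)'+\zeta^2\|z_j\|_{H^1}^2&\le C\big(\zeta e_j+\|S_j\|_1^2+\|f_j\|^2\big)\\
&\le\tfrac12\zeta^2\|z_j\|_{H^1}^2+C\big(\|R_{j-1}\|_1^2+\|U_{j-1}\|^2+\|S_j\|_1^2+\|f_j\|^2\big).
\end{align*}
The last bracket is bounded in $L^1_t$, and $\|R_j\|_1\le C\|z_j\|_\infty+\|S_j\|_1$. Integration gives \eqref{ind} on $[t_j,t_0+3]$.

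Thus $z$ is bounded in $H^k(t_0+2,t_0+3;H^1)$. By Step 1 the bound passes to $w$.
\end{proof}

\begin{lem}\label{Ck}
For every $l$, the map $\theta(t)-\phi$ is bounded in $C^l_\per(I)$ for large $t$.
\end{lem}
\begin{proof}
We claim that $\theta,f\in\mathcal H^k(L^2)$ and $\lm\in\mathcal H^k(\R^2)$ for every $k\geq1$. For $k=1$ this follows from \eqref{vdecay}. Assume it for some $k$. By Lemma \ref{time}, $w\in\mathcal H^k(H^1)$. The space $H^k(t,t+1;H^1)$ is a Banach algebra and $\theta_s=w^{q-1}$. So $\theta$, $T=T(\theta)$ and $N=N(\theta)$ lie in $\mathcal H^k(H^1)$. Also $\theta_t=w_s+f\in\mathcal H^k(L^2)$. Since $(w^q)_t=p\,w\,\theta_{st}$, we have
\[
\frac d{dt}\int w^qT=\int\big(w^qN-p(wT)_s\big)\theta_t,\qquad\frac d{dt}A(\theta)=-\int(T\otimes N+N\otimes T)\,\theta_t .
\]
Both right-hand sides are $L^2$-products of elements of $\mathcal H^k(L^2)$, so they belong to $\mathcal H^k$. By Lemma \ref{matrix}, $\lm=A(\theta)^{-1}\int w^qT\in\mathcal H^{k+1}(\R^2)$. Then $f_t=-\lm'\cdot N+(\lm\cdot T)\theta_t\in\mathcal H^k(L^2)$, which proves the claim for $k+1$.

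Consequently each time derivative of $\lm$, $\theta$ and $w$ is continuous and uniformly bounded for large $t$. If each time derivative of $\theta$ and $w$ is bounded in $C^l$, then the equations $\theta_s=w^{q-1}$ and $w_s=\theta_t+\lm\cdot N(\theta)$ give the same in $C^{l+1}$. The lemma follows by induction on $l$.
\end{proof}

\subsection{Convergence in higher norms}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) If $\eta\ne0$, then $|w|\ge c$ for large $t$ by \eqref{C1}, and Lemma \ref{scaled} bounds $\theta(t)-\phi$ in every $C^l_\per(I)$. If $\frac1{p-1}$ is an odd integer, Lemma \ref{Ck} gives these bounds. In both cases we interpolate with \eqref{C1}.

(ii) By (i) we may assume $\eta=0$. Write $m=m_p$, so that $m-1<q-1\le m$ and $q-1-m=-1/r_p$. For large $t$, Lemmas \ref{trans} and \ref{vinfty} show that $w(\cdot,t)$ has finitely many zeros in a period. By Lemma \ref{scaled}, the derivatives $\pd_s^j\kappa$ with $j<m$ tend to zero at these points, and $|\pd_s^m\kappa|\le C|w|^{-1/r_p}$. By Lemma \ref{trans}, $\kappa(t)$ is therefore bounded in $W^{m,r}_\per(I)$ for every $r<r_p$, and also for $r=\infty$ if $r_p=\infty$. The same is true for $\kappa_\infty=\pd_s\theta_\infty$.

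Let $1\le r<r'<r_p$. Fix $\nu$ as in \eqref{C1} and put $\ve:=e^{-\nu t/(4m+4)}$. Let $Z_\ve$ be the $\ve$-neighbourhood of the zeros of $w_\infty$ in $\R/L\Z$. By H\"older's inequality,
\[
\|\kappa(t)-\kappa_\infty\|_{W^{m,r}(Z_\ve)}\le C\ve^{1/r-1/r'} .
\]
Outside $Z_\ve$ we have $|w_\infty|\ge2c\ve$, and hence $|w(t)|\ge c\ve$ for large $t$. Since $q-1-(m+1)>-2$, Lemma \ref{scaled} bounds the $C^{m+1}$-norm of $\kappa(t)-\kappa_\infty$ there by $C\ve^{-2}$. The components of the complement of $Z_\ve$ have lengths bounded below. On each of them, interpolation with \eqref{C1} gives
\[
\|\kappa(t)-\kappa_\infty\|_{C^m}\le Ce^{-\nu t/(m+1)}\ve^{-2}=C\ve^2 .
\]
Both bounds decay exponentially in $t$, which completes the proof.
\end{proof}

\end{document}
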